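# On the Optimality of Adaptive Multilevel Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive Multilevel Splitting (AMS) estimates the small probability $p$ that a Markov process reaches one set before another. Its error is understood when the number $N$ of particles tends to infinity. We determine what can be achieved for each fixed $N$. Every splitting algorithm with $N$ equally weighted particles has relative variance at least $p^{-1/N}-1$, whatever the process, the reaction coordinate, the levels and the resampling rule. Last particle AMS driven by the committor function attains this bound. Among reaction coordinates for last particle AMS, the committor minimizes every convex loss and the mean number of iterations. This optimality is stable under bounded multiplicative errors on the committor. Finally, an exact duality between Fleming–Viot systems of different sizes gives matching bounds on the variance for an arbitrary reaction coordinate, in terms of a system of two particles.

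**Contents.** 1. Introduction. 2. Setting, algorithms, and main results. 3. Committor martingales and Fleming–Viot particle systems. A. Construction of the functions $H_n$. B. Proof of Theorem 2.7.

## 1 Introduction

This article is about the accuracy of splitting algorithms run with a finite number of particles. These algorithms simulate a rare event by discarding trajectories that move away from it and duplicating those that approach it. Progress is measured by a function $\xi$, the reaction coordinate. In Adaptive Multilevel Splitting (AMS) [7], the levels of $\xi$ at which duplications occur are determined by the particles. In its last particle version [8, 14], one trajectory is replaced at each iteration.

Let $p$ be the probability that a Markov process reaches a set $B$ before a set $A$. The committor $q(y)$ is the same probability for the initial condition $y$. The AMS estimator of $p$ is unbiased [1]. Cérou, Delyon, Guyader and Rousset [6] proved that it is asymptotically normal as $N\to\infty$ (see [9] for an extension). They showed that the asymptotic relative variance is at least $\log(1/p)$, with equality when $\xi$ is the committor. In that case, called idealized, the number of iterations is Poisson and the relative variance is $p^{-1/N}-1$ for every $N$ [2, 14, 18].

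In applications, $N$ is limited and $p$ is extremely small, so the limit $N\to\infty$ at fixed $p$ leaves two questions unanswered. What is the best accuracy that $N$ particles can give? How many particles does a given reaction coordinate require?

The committor is commonly described as the optimal reaction coordinate [8, 10]. To our knowledge, the existing proofs for AMS either let $N\to\infty$ or compare idealized algorithms with one another. Non-asymptotic results are available for other methods. For splitting with prescribed offspring numbers, where particles do not interact, see [11, 15]. For Feynman–Kac models with a fixed number of levels, see [5]. A lower bound for weighted ensemble estimators of stationary averages is proved in [19]. For interacting particles, the rare event limit is treated in dimension one in [4], and after the limit $N\to\infty$ in [10], where the case of fixed $N$ is stated as an open problem.

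Our main result answers the first question exactly. Every splitting algorithm with $N$ equally weighted particles satisfies
$$\mathbb V(\hat p)\ \ge\ p^2\big(p^{-1/N}-1\big).$$
Thus last particle AMS with the committor has minimal variance in the whole class, for every $N$ and $p$. Two further results complete this statement. If unequal weights are allowed, the variance per simulated trajectory cannot be reduced by more than a factor $1+1/\log(1/p)$ below that of idealized AMS with large $N$. For last particle AMS, the committor is optimal in the convex order.

For the second question, we show that the relative variance of last particle AMS is at most $p^{-\bar\kappa/(N-1)}-1$ when $q$ varies by a factor at most $\kappa$ on each level set of $\xi$. Here $\bar\kappa=(\kappa+\kappa^{-1})/2$. For arbitrary $\xi$, we identify, up to a universal constant, the number of particles needed for a relative variance of order one.

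The lower bounds use only the fact that the committor values of distinct particles are independent martingales. We construct separately convex functions of these martingales whose mean cannot decrease at a branching. This strategy is Burkholder's method for sharp martingale inequalities [3], and the work lies in finding the functions. The results for arbitrary $\xi$ use the representation of AMS as a Fleming–Viot system, due to [6], and a duality for such systems. Expansions over coalescing tuples of particles are classical for Feynman–Kac models [5, 12]. The duality is an identity of this kind, which closes exactly for a suitable weight per branching.

Section 2 defines the algorithms and states the results. Section 3 proves the lower bounds and the duality. The appendices contain the construction needed for the convex order and the proof of the upper bound.

## 2 Setting, algorithms, and main results

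### 2.1 Setting

Let $(Y_s)_{s\ge0}$ be a strong Markov process with right-continuous paths in a Polish space $E$, with respect to a filtration satisfying the usual conditions. Markov chains are included as piecewise constant processes. Let $A$ and $B$ be disjoint closed sets, with entrance times $S_A$ and $S_B$. The process is stopped at $S_A\wedge S_B$. Given an initial law $\eta_0$, set
$$q(y):=\mathbb P_y(S_B<S_A),\qquad p:=\eta_0(q),\qquad L:=\log(1/p).$$

**Assumption 1.** We have $0<p<1$, and $q$ is Borel. From every initial condition, almost surely, $S_A\wedge S_B<\infty$ and $s\mapsto q(Y_s)$ is right-continuous.

By the strong Markov property, $q(Y_s)$ is a bounded martingale. It ends at $1$ in $B$ and at $0$ in $A$. We add an auxiliary state $o$ with $q(o):=p$. A trajectory started from $o$ begins by drawing its position from $\eta_0$.

Throughout, $N\ge2$ is an integer and $z:=1-1/N$.

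### 2.2 Splitting algorithms

**Definition 2.1 (Splitting algorithm).** A splitting algorithm is a sequence of finite families of particles, with weights $w^i>0$ and positions $y^i$, adapted to a filtration $(\mathcal G_n)_{n\geq0}$. It starts with one particle of weight $1$ at $o$. Step $n+1$ is of one of the two following types. Its type and its parameters may depend on $\mathcal G_n$.

* *Branching.* Particle $i$ is replaced by $n^i\ge0$ particles located at $y^i$. Their total weight $\tilde w^i$ satisfies $\mathbb E[\tilde w^i\mid\mathcal G_n]=w^i$.
* *Mutation.* Given $\mathcal G_n$, independent copies $Y^i$ of $Y$ are started from the $y^i$. Each has a clock, that is, a nondecreasing right-continuous family $(S^i_t)_{0\le t\le1}$ of stopping times of $Y^i$. Let $\tau\le1$ be a stopping time of the filtration generated at time $t$ by all the paths $Y^i$ stopped at $S^i_t$. Each $y^i$ is replaced by $Y^i_{S^i_\tau}$, and the particles in $A$ are discarded.

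Let $W_n$ be the total weight after $n$ steps. We require $\mathbb E[\sup_nW_n^2]<\infty$. We also require that, almost surely, either the algorithm stops after finitely many steps with all remaining particles in $B$, or $W_n\to0$. The output is $\hat p:=\lim_nW_n$. The cost is the total number of trajectories,
$$C:=1+\sum_{\text{branchings}}\ \sum_i(n^i-1)_+.$$

The sum $\sum_iw^iq(y^i)$ is a uniformly integrable martingale, so $\mathbb E[\hat p]=p$.

**Definition 2.2 (Fixed effort).** The algorithm has effort $N$ if, at the beginning of each mutation, every particle carries at least a fraction $1/N$ of the total weight.

This holds whenever there are at most $N$ particles, all with the same weight. For the usual algorithms, $S^i_t$ is the first time at which $\xi(Y^i)$ exceeds $t$. A deterministic $\tau$ gives splitting with fixed levels and $N$ particles. Taking for $\tau$ the $k$-th smallest of the maximal levels reached gives AMS with $k$ particles killed per iteration, including the version for Markov chains with ties [1]. Naive Monte Carlo with $N$ samples is also covered. The resampling scheme is arbitrary, and the clocks may be learned during the run.

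### 2.3 Adaptive Multilevel Splitting

The results specific to the last particle algorithm need one more assumption. The score of a trajectory is $\zeta:=\sup_s\xi(Y_s)$.

**Assumption 2.** The paths of $Y$ and the function $\xi$ are continuous, $B=\{\xi\ge1\}$, $A\subset\{\xi<0\}$, and $\eta_0(\xi=0)=1$. For every $y$ with $0\le\xi(y)<1$, the law of $\zeta$ under $\mathbb P_y$ has no atom in $[0,1)$.

The last condition holds if the process, started from any level, exceeds it immediately. This is assumed in [6], where it is checked for non-degenerate diffusions. Note that $\zeta=1$ if and only if $S_B<S_A$.

**Algorithm 2.3 (Last particle AMS).** Simulate $N$ independent trajectories from $\eta_0$. While the smallest score $\tau$ is less than $1$, repeat the following operations.

1. Remove the trajectory with score $\tau$.
2. Choose one of the $N-1$ others uniformly, and copy it until it first exceeds level $\tau$.
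3. Continue the copy independently.

Let $J$ be the number of iterations. The output is $p^N:=z^J$.

We allow $J=\infty$, in which case $p^N=0$.

For $t<1$, let $S_t:=\inf\{s:\xi(Y_s)>t\}$, and let $S_1:=S_B$. The level-indexed process is $X_t:=Y_{S_t}$, $0\le t\le1$. If $\zeta<1$, it is killed at level $\zeta$, and $q(X_t):=0$ for $t\ge\zeta$. It is a Markov process, and $q(X_t)$ is a right-continuous martingale.

As shown in [6, Section 3.2], Algorithm 2.3 is the Fleming–Viot system of $X$: independent copies of $X$ evolve until one is killed, that copy moves to the position of a uniformly chosen survivor, and the evolution starts afresh. Indeed, scores are atomless, so there are no ties. Each killing level is independent of the other copies, so the Markov property applies to them at that level. Giving weight $z^n/N$ to each particle after $n$ branchings shows that this is a splitting algorithm with effort $N$ and cost $C=N+J$.

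For $t<1$, set $p_t:=\mathbb P(\zeta>t)$ and let $\eta_t$ be the law of $X_t$ given $\zeta>t$. Then $p_t$ decreases continuously from $1$ to $p$, and $p_t\eta_t(q)=p$. The asymptotic variance found in [6] is
$$\sigma^2=p^2L+2\int_0^1\mathbb V_{\eta_t}(q)\,p_t\,(-dp_t).\tag{2.1}$$

Let us recall the idealized case. Suppose that $Y_0$ is deterministic, that $q$ and the paths are continuous, and that $B=\{q=1\}$. Take $\xi=(q-p)/(1-p)$. Optional stopping gives $\mathbb P_y(\sup_sq(Y_s)>r)=q(y)/r$ for $q(y)\le r<1$. Hence Assumption 2 holds, and on the scale $\log q$ each particle is killed at rate one. The estimator therefore has the law of
$$p^N_\star:=z^{\Pi},\qquad\Pi\sim\mathrm{Poisson}(NL),$$
and $\mathbb V(p_\star^N)=p^2(p^{-1/N}-1)$.

### 2.4 Main results

**Theorem 2.4.** *Under Assumption 1, every splitting algorithm with effort $N$ satisfies*
$$\mathbb V(\hat p)\ \ge\ p^2\big(p^{-1/N}-1\big).$$

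The idealized case shows that the bound is attained for every $N$ and $p$. In particular, a relative variance $v$ requires $N\ge L/\log(1+v)$ particles.

With unequal weights, the natural constraint is the cost.

**Theorem 2.5.** *Under Assumption 1, every splitting algorithm satisfies $\mathbb V(\hat p)\ge p^2L^2/\mathbb E[C]$.*

For idealized AMS, $\mathbb V(p^N_\star)\,\mathbb E[C]=p^2(p^{-1/N}-1)N(1+L)$, which tends to $p^2L(1+L)$ as $N\to\infty$. Unequal weights, Russian roulette and variable population sizes can thus gain at most a factor $1+1/L$ over this limit. Note that $C$ counts trajectories and does not account for their lengths.

The estimator $p^N$ is strongly skewed when $p$ is small, and the variance is only one measure of its error. The next result covers all convex ones.

**Theorem 2.6.** *Under Assumptions 1 and 2, for every continuous convex function $\Phi:[0,1]\to\mathbb R$,*
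$$\mathbb E[\Phi(p^N)]\ \ge\ \mathbb E[\Phi(p^N_\star)].$$
*In particular, $\mathbb E[J]\ge NL$. If equality holds for some strictly convex $\Phi$, then $\mathbb V_{\eta_t}(q)=0$ for $dp_t$-almost every $t$.*

Thus the committor minimizes the error and the mean number of iterations simultaneously. Any other minimizer has $q$ almost surely constant on the level sets that the process visits. We do not know whether the convex order extends to all algorithms with effort $N$.

### 2.5 Extension to other reaction coordinates

The committor is unknown in practice. We first show that an approximation within a constant factor is enough.

**Theorem 2.7.** *Let Assumptions 1 and 2 hold. Suppose that $0<q(y)\le\kappa\,q(y')$ whenever $\xi(y)=\xi(y')\in[0,1)$, and set $\bar\kappa:=(\kappa+\kappa^{-1})/2$. Then*
$$p^{-1/N}-1\ \le\ \frac{\mathbb V(p^N)}{p^2}\ \le\ p^{-\bar\kappa/(N-1)}-1.$$

So AMS with $1+\bar\kappa M$ particles, rounded up, is at least as accurate as any algorithm with effort $M$. Taking $N$ to be a large multiple of $\bar\kappa(1+L)$ gives a small relative error, uniformly in $p$. By Chebyshev's inequality, $J\le N(L+\log2)$ then holds with high probability.

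**Example 2.8.** Consider a uniformly elliptic diffusion on $\mathbb R\times\mathbb T^{d-1}$, with smooth coefficients that are bounded together with their derivatives. Take $A=\{y_1\le-1\}$, $B=\{y_1\ge n\}$ and $\xi=y_1/n$. For $0\le y_1\le n-1$, the Harnack inequality [13, Corollary 9.25] bounds the ratio of two values of $q$ on a level set. For $y_1>n-1$, an exponential barrier bounds $q$ from below. Hence $\kappa$ does not depend on $n$, and the same barrier gives $L=O(n)$. Even when $p$ is exponentially small in $n$, a fixed relative accuracy requires only $O(n)$ particles and $O(n^2)$ iterations.

We now make no assumption on the quality of $\xi$. Write $\mathbb E^n_x$ for the Fleming–Viot system of $n$ particles started from $x=(x^1,\dots,x^n)$, where all the $x^i$ lie on a common level in $[0,1)$. Let $\mathbf X_1$ be its final configuration. We drop the subscript for independent initial conditions with law $\eta_0$. For a function $f$ of $k\le N$ variables, let
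$$Uf(x):=\frac{(N-k)!}{N!}\sum_\alpha f(x^\alpha),\qquad x^\alpha:=(x^{\alpha_1},\dots,x^{\alpha_k}),$$
where $\alpha$ runs over the $k$-tuples of distinct indices in $\{1,\dots,N\}$.

**Theorem 2.9 (Duality).** *Let Assumptions 1 and 2 hold, let $2\le k\le N$, and let $f$ be bounded and measurable on $B^k$. Then*
$$\mathbb E^N_x\Big[\Big(\frac{N-1}{N+k-1}\Big)^{J}Uf(\mathbf X_1)\Big]=Uv(x),\qquad v(y):=\mathbb E^k_y\Big[\Big(\frac{k-1}{N+k-1}\Big)^{J}f(\mathbf X_1)\Big],$$
*where the integrands vanish on $\{J=\infty\}$. In particular, for all $N,k\ge2$,*
$$\mathbb E^N\Big[\Big(\frac{N-1}{N+k-1}\Big)^{J}\Big]=\mathbb E^k\Big[\Big(\frac{k-1}{N+k-1}\Big)^{J}\Big].\tag{2.2}$$

Let $\pi_m$ be the probability that AMS with two particles performs exactly $m$ iterations, and set $G(u):=\sum_{m\ge0}\pi_mu^m$. Then $\pi_0=p^2$. For $m\ge1$,
$$\pi_m=2^m\int_{0<t_1<\dots<t_m<1}\ \int q(x_m)^2\prod_{j=1}^m\mathbb P_{x_{j-1}}(\zeta\in dt_j)\,\mathbb P_{x_{j-1}}(X_{t_j}\in dx_j),$$
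where $\mathbb P_{x_0}$ stands for $\mathbb P_{\eta_0}$. In particular, $\pi_1=\sigma^2+p^2L$ by (2.1).

**Corollary 2.10.** *Under Assumptions 1 and 2, for every $N\ge2$,*
$$p^{1/N}\,G\Big(\frac1{N+1}\Big)\ \le\ \mathbb E\big[(p^N)^2\big]\ \le\ G\Big(\frac1{N+1}\Big).\tag{2.3}$$
*Moreover, let $N_*:=\sup_{m\ge1}(\pi_m/p^2)^{1/m}$ and $v>0$.*

1. *If $N+1\ge(1+1/v)N_*$, then $\mathbb V(p^N)\le v\,p^2$.*
2. *If $\mathbb V(p^N)\le\frac25p^2$, then $N+1\ge N_*$.*

The number of particles needed for a relative variance of order one is therefore $N_*$, up to a universal constant. The central limit theorem only detects the term $m=1$ of this supremum.

Let us relate this to the small noise limit of [10], where $\varepsilon\log(1/p)\to I>0$. By Theorem 2.4, the relative variance of any algorithm with fixed effort $N$ grows at least like $e^{(I/N+o(1))/\varepsilon}$. Asymptotic efficiency at fixed $N$ is thus impossible. By (2.3), the exponent for a given $\xi$ is determined by the two-particle system, up to an error $I/N$. We do not compute it here.

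**Remark 2.11.** Attach to each particle the label of its initial ancestor, and let $\Theta$ be the proportion of pairs of final particles with different labels. With two particles, the labels differ if and only if $J=0$. Theorem 2.9 with $k=2$, applied to labeled states, shows that $(p^N)^2-\big(\frac{N-1}{N+1}\big)^J\Theta$ is an unbiased estimator of $\mathbb V(p^N)$ from a single run. This is the analogue for AMS of the particle filter estimator of [16].

## 3 Committor martingales and Fleming–Viot particle systems

### 3.1 Separately convex functions

We describe a particle by its committor value $a^i:=q(y^i)$. A particle that reaches $A$ has value $0$.

**Lemma 3.1.** *Consider a mutation of $d$ particles, which changes their values from $a$ to $a'$. Let $f:[0,1]^d\to\mathbb R$ be continuous and convex in each variable. It may depend on $\mathcal G_n$. Then $\mathbb E[f(a')\mid\mathcal G_n]\ge f(a)$, with equality if $f$ is affine in each variable.*

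*Proof.* Work conditionally on $\mathcal G_n$. The processes $M^i_t:=q(Y^i_{S^i_t})$ are independent right-continuous martingales with means $a^i$. For $s<t$, given their joint past at $s$, the variables $M^i_t$ are independent with means $M^i_s$. Applying Jensen's inequality to one variable at a time shows that $f(M_t)$ is a submartingale and that $\mathbb E[f(M_0)]\ge f(a)$. This submartingale is bounded and right-continuous, so optional stopping at $\tau$ gives the inequality. For the last claim, apply it to $f$ and $-f$. ∎

### 3.2 Proof of Theorem 2.4

For a finite measure $\nu$ on $[0,1]$, define
$$m_\nu(r):=\int(a\wedge r)\,\nu(da),\qquad H(\nu):=c_N\int_0^\infty m_\nu(r)^2\,r^{-1-1/N}\,dr,\qquad c_N:=\frac{2N-1}{2N^2}.$$
The functional $H$ is convex and ignores any mass at $0$. Splitting the integral at $r=a$ gives
$$H(w\delta_a)=w^2a^{2-1/N}.\tag{3.1}$$
Since $m_\nu(r)\le\nu([0,1])\,(r\wedge1)$, we also have $0\le H(\nu)\le\nu([0,1])^2$.

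**Lemma 3.2.** *Let $w^1,\dots,w^d$ have sum $W$, and suppose that $w^i\ge W/N$ for all $i$. Then $f(a):=H(\sum_iw^i\delta_{a^i})$ is continuous on $[0,1]^d$ and convex in each variable.*

*Proof.* Continuity follows from dominated convergence. Write $m(r)=\sum_jw^j(a^j\wedge r)$. Its derivative in $a^i$ is $w^i\mathbf 1_{r>a^i}$. Hence, for $a^i>0$,
$$\partial_if=2c_Nw^i\int_{a^i}^\infty m(r)\,r^{-1-1/N}\,dr.$$
Differentiating both the lower limit and the integrand gives
$$\partial_i^2f=2c_Nw^i\,(a^i)^{-1/N}\Big(Nw^i-\frac{m(a^i)}{a^i}\Big).$$
This is nonnegative because $m(a^i)/a^i\le W\le Nw^i$. ∎

Let $\nu_n:=\sum_iw^i\delta_{q(y^i)}$ after $n$ steps. In a branching step, $\mathbb E[m_{\nu_{n+1}}(r)\mid\mathcal G_n]=m_{\nu_n}(r)$ for every $r$. Jensen's inequality then gives $\mathbb E[H(\nu_{n+1})\mid\mathcal G_n]\ge H(\nu_n)$. In a mutation step, the same inequality follows from Lemmas 3.1 and 3.2. So $H(\nu_n)$ is a submartingale, dominated by $\sup_nW_n^2$.

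If the algorithm stops, the final measure is $\hat p\,\delta_1$. Otherwise $W_n\to0$. In both cases $H(\nu_n)\to\hat p^{\,2}$. Dominated convergence and (3.1) yield
$$\mathbb E[\hat p^{\,2}]\ \ge\ H(\delta_p)=p^{2-1/N}.\qquad∎$$

### 3.3 Proof of Theorem 2.5

We may assume $\mathbb E[C]<\infty$. Set $\varphi(x):=x^2-2x\log x$ on $[0,1]$ and $\varphi(x):=1$ for $x\ge1$. Then $\varphi(0)=0$, $\varphi'(1)=0$, and $\varphi''(x)=\min(2-2/x,0)$. So $\varphi$ is concave and nondecreasing, with values in $[0,1]$.

Fix $s>0$, and let $C_n$ be the cost after $n$ steps. Define
$$K_n:=\Big(\sum_iw^ia^i\Big)^2+2s\sum_iw^ia^i\log\frac1{a^i}-s^2\sum_i\varphi\Big(\frac{w^ia^i}s\Big)+s^2C_n.$$
There are at most $C$ particles, so $K_n$ is integrable. We claim that it is a submartingale.

With $x=w^ia^i/s$, the second derivative of $K_n$ in $a^i$ is
$$(w^i)^2\big(2-2/x-\varphi''(x)\big)\ge0.$$
Lemma 3.1 therefore settles mutation steps.

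In a branching step, the mean of the first term does not decrease, by Jensen's inequality. The mean of the second term is unchanged. Since $\varphi$ is nondecreasing and at most $1$, the offspring of particle $i$ contribute at most
$$\varphi(\tilde w^ia^i/s)+(n^i-1)_+$$
to the sum in the third term. The first summand has conditional mean at most $\varphi(w^ia^i/s)$, by concavity. The second is compensated by the increase of $C_n$. This proves the claim.

Initially, $K_0\ge p^2+2spL$. The first two terms of $K_n$ converge to $\hat p^{\,2}$ and $0$, and are dominated by integrable variables. The third term is nonpositive. Hence
$$\mathbb E[\hat p^{\,2}]+s^2\mathbb E[C]\ \ge\ p^2+2spL.$$
The choice $s=pL/\mathbb E[C]$ gives the result. ∎

### 3.4 Proof of Theorem 2.6

For a vector $a$, let $a^{i\leftarrow j}$ and $a^{i\leftarrow0}$ denote the vectors in which the $i$-th coordinate is replaced by the $j$-th one and by $0$, respectively. The following proposition is proved in Appendix A.

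**Proposition 3.3.** *Let $\Phi(x)=(x-c)_+$ with $0<c<1$. There are continuous functions $H_n:[0,1]^N\to[0,1]$, $n\ge0$, such that:*

1. *$H_n$ is convex in each variable;*
2. *$H_n(a^{i\leftarrow0})=\frac1{N-1}\sum_{j\ne i}H_{n+1}(a^{i\leftarrow j})$ for all $a$ and $i$;*
3. *$H_n(r,\dots,r)=\mathbb E[\Phi(z^{n+\Pi_r})]$ for $0<r\le1$, where $\Pi_r$ is Poisson with mean $N\log(1/r)$;*
4. *$H_n=0$ when $z^n\le c$.*

Take first $\Phi(x)=(x-c)_+$. Let $a(n)$ be the vector of committor values just after the $n$-th branching, with $a(0)$ the initial vector. Set
$$V_n:=H_n(a(n))\ \text{ on }\{J\ge n\},\qquad V_n:=\Phi(z^J)\ \text{ on }\{J<n\}.$$

On $\{J\ge n\}$, run the particles until the next killing, or until level $1$ if there is none. Call $a'$ the resulting vector. By Lemma 3.1, the conditional mean of $H_n(a')$ is at least $V_n$. If no particle is killed, then $a'=(1,\dots,1)$ and $H_n(a')=\Phi(z^n)=V_{n+1}$. If particle $i$ is killed, its value is $0$, and property 2 says that $H_n(a')$ is the mean of $V_{n+1}$ over the choice of the parent. So $(V_n)$ is a submartingale.

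By property 4, $V_n=\Phi(p^N)$ as soon as $z^n\le c$. The coordinates of $a(0)$ are independent with mean $p$. Properties 1 and 3 thus give
$$\mathbb E[(p^N-c)_+]\ \ge\ \mathbb E[V_0]\ \ge\ H_0(p,\dots,p)=\mathbb E[(p^N_\star-c)_+].$$

Both estimators have mean $p$. For a general continuous convex $\Phi$, we therefore have
$$\mathbb E[\Phi(p^N)]-\mathbb E[\Phi(p^N_\star)]=\int_{(0,1)}\Big(\mathbb E[(p^N-c)_+]-\mathbb E[(p^N_\star-c)_+]\Big)\,\Phi''(dc)\ \ge\ 0.$$
Taking $\Phi(x)=-\log(x+\delta)$ and letting $\delta\downarrow0$ gives $\mathbb E[J]\ge NL$.

Suppose now that equality holds for a strictly convex $\Phi$. The integrand above is continuous and nonnegative, and $\Phi''$ has full support. So the integrand vanishes, $p^N$ has the law of $p^N_\star$, and
$$\mathbb P(J=1)=NL\,e^{-NL}.$$
On the other hand, condition on the first killing level $t$. The $N-1$ survivors are then independent with law $\eta_t$, and one of them is duplicated. Using $p_t\eta_t(q)=p$, we obtain
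$$\mathbb P(J=1)=N\int_0^1p_t^{\,N-1}\,\eta_t(q)^{N-2}\,\eta_t(q^2)\,(-dp_t)=Ne^{-NL}\int_0^1\frac{\eta_t(q^2)}{\eta_t(q)^2}\,\frac{-dp_t}{p_t}.$$
The measure $-dp_t/p_t$ has total mass $L$. Hence $\eta_t(q^2)=\eta_t(q)^2$ for $dp_t$-almost every $t$. ∎

### 3.5 Duality for Fleming–Viot particle systems

*Proof of Theorem 2.9.* Put $\epsilon:=1/(N+k-1)$. Run $n$ independent copies of $X$ from $x$, and denote their joint position by $\mathbf X_t$. Let $\tau$ be the first killing level, with $\tau=1$ if there is none, and let $I$ be the index of the killed copy. Define
$$b_ng(x):=\mathbb E\big[g(\mathbf X_1)\mathbf 1_{\tau=1}\big],\qquad T_nu(x):=\mathbb E\Big[\mathbf 1_{\tau<1}\sum_{j\ne I}u(\mathbf X_\tau^{I\leftarrow j})\Big].$$
Let $V(x)$ denote the left-hand side of the first identity of the theorem. Conditioning on the first branching gives
$$v=b_kf+\epsilon T_kv,\qquad V=b_NUf+\epsilon T_NV.$$
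The operator $\epsilon T_N$ has norm at most $(N-1)\epsilon<1$ on bounded functions. It therefore suffices to show that $Uv$ solves the second equation.

Take $n=N$ and fix a tuple $\alpha$. The first equation expresses $v(x^\alpha)$ as the mean of a functional of the copies indexed by $\alpha$. We split this mean according to the events $\{\tau=1\}$, $\{\tau<1,I\in\alpha\}$ and $\{\tau<1,I\notin\alpha\}$. On the last event, condition on the copies outside $\alpha$. They determine $\tau$ and are independent of the copies in $\alpha$, so the Markov property applies at that level. We get
$$v(x^\alpha)=\mathbb E\big[f(\mathbf X_1^\alpha)\mathbf 1_{\tau=1}\big]+\mathbb E\Big[\mathbf 1_{\tau<1}\Big(\mathbf 1_{I\notin\alpha}\,v(\mathbf X^\alpha_\tau)+\epsilon\,\mathbf 1_{I\in\alpha}\sum_{j\in\alpha\setminus\{I\}}v\big((\mathbf X_\tau^{I\leftarrow j})^\alpha\big)\Big)\Big].\tag{3.2}$$

Next, for any configuration $y$ and index $i$,
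$$\sum_{j\ne i}\sum_\alpha v\big((y^{i\leftarrow j})^\alpha\big)=(N+k-1)\sum_{\alpha\not\ni i}v(y^\alpha)+\sum_{\alpha\ni i}\ \sum_{j\in\alpha\setminus\{i\}}v\big((y^{i\leftarrow j})^\alpha\big).\tag{3.3}$$
Indeed, a tuple that avoids $i$ is counted once for each of the $N-1$ values of $j$. If $i\in\alpha$ and $j\notin\alpha$, replacing $i$ by $j$ produces a tuple that avoids $i$, and each such tuple arises in $k$ ways. The remaining terms form the last sum.

Averaging (3.2) over $\alpha$ and using (3.3) gives $Uv=b_NUf+\epsilon T_NUv$, as required. For (2.2), take $f=1$ and integrate over the initial condition. The case $k>N$ follows by exchanging $k$ and $N$. ∎

*Proof of Corollary 2.10.* Put $\rho:=(N-1)/(N+1)$ and
$$R:=\frac{\mathbb E[z^{2J}]}{p^2},\qquad R':=\frac{G(1/(N+1))}{p^2}.$$
By (2.2) with $k=2$, we have $R'=\mathbb E[\rho^J]/p^2$. Since $z^2\le\rho$, it follows that $R\le R'$.

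Write $\rho=z^{1+\theta}$. Then
$$0<1-\theta=\frac{\log(1-N^{-2})}{\log(1-N^{-1})}\le\frac1N,$$
as is seen by comparing the two power series. Hölder's inequality gives $\mathbb E[\rho^J]\le\mathbb E[z^{2J}]^\theta\,p^{1-\theta}$. As $R\ge1$, we deduce that $R'\le R\,p^{-1/N}$. This proves (2.3).

If $N+1\ge(1+1/v)N_*$, then
$$R-1\le R'-1\le\sum_{m\ge1}\Big(\frac v{1+v}\Big)^m=v.$$
Conversely, Theorem 2.4 gives $p^{-1/N}\le R$, so $R'\le R^2$. If $R\le7/5$, then $R'<2$. Each term $\pi_mp^{-2}(N+1)^{-m}$ with $m\ge1$ is then less than $1$, and $N_*\le N+1$. ∎

## A Construction of the functions $H_n$

We construct $H_n$ as the value of a system that always moves the particle with the smallest committor value. We work on a grid, prove a stronger convexity property by induction, and pass to the limit. Throughout, $\Phi(x)=(x-c)_+$.

**Step 1: A Markov chain.** Fix an integer $R\ge2$. Consider the following chain on $\{0,\dots,R\}^N$, absorbed at $\mathbf R:=(R,\dots,R)$. From $a\ne\mathbf R$, choose $i$ uniformly among the minimal coordinates.

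* With probability $a_i/(a_i+1)$, increase $a_i$ by one.
* Otherwise, record a failure and move to $a^{i\leftarrow j}$, with $j\neq i$ chosen uniformly.

Let $D\le\infty$ be the total number of failures, and set
$$h_n(a):=\mathbb E_a[\Phi(z^{n+D})],\qquad k_n(a_{-i}):=\frac1{N-1}\sum_{j\ne i}h_{n+1}(a^{i\leftarrow j}),$$
where $a_{-i}$ is $a$ without its $i$-th coordinate. These functions are symmetric. Moreover, $h_n(\mathbf R)=\Phi(z^n)$, $h_n(0)=0$, and $h_n\equiv0$ when $z^n\le c$.

By symmetry, for any minimal coordinate $a_i<R$,
$$(a_i+1)\,h_n(a)=a_i\,h_n(a+e_i)+k_n(a_{-i}).\tag{A.1}$$
Solving this recursion in $a_i$ gives the following property.

**(P)** For fixed $a_{-i}$, the function $a_i\mapsto h_n(a)$ is affine on $\{0,\dots,\min(1+\min a_{-i},R)\}$, and equals $k_n(a_{-i})$ at $0$.

Write $\delta_ih(a):=h(a+e_i)-h(a)$. By (P),
$$d_n:=\delta_ih_n(\mathbf R-e_i)=\frac{\Phi(z^n)-\Phi(z^{n+1})}R\le\frac1R.$$
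Comparing the slopes of the convex function $\Phi$ on $[z^{n+2},z^{n+1}]$ and $[z^{n+1},z^n]$ gives
$$d_n\ge d_{n+1}/z.\tag{A.2}$$

**Step 2: Second differences.** Following [17], call $h$ directionally convex if $\delta_i\delta_jh\ge0$ wherever it is defined, for all $i$ and $j$, including $i=j$. Equivalently,
$$h(a+u+v)-h(a+u)-h(a+v)+h(a)\ge0$$
for all vectors $u,v\ge0$ such that these points lie in the grid. The second form shows that the property is preserved by the substitution $a\mapsto a^{i\leftarrow j}$.

**Lemma A.1.** *Every $h_n$ is directionally convex.*

*Proof.* We use downward induction on $n$, the claim being trivial when $z^n\le c$. Suppose that $h_{n+1}$ is directionally convex. Then so is $k_n$. Also, the first differences of $h_{n+1}$ are nondecreasing in all coordinates, so they are at most $d_{n+1}$.

Write $h=h_n$. We prove that $\delta_i\delta_jh(a)\ge0$ by downward induction on $\sum_la_l$. There are four cases.

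*Case 1: some $l\notin\{i,j\}$ is a minimal coordinate of $a$.* Then $a_l\le a_i<R$, and $l$ remains minimal at the four points involved. By (A.1),
$$(a_l+1)\,\delta_i\delta_jh(a)=a_l\,\delta_i\delta_jh(a+e_l)+\delta_i\delta_jk_n(a_{-l})\ge0.$$

In the remaining cases, all coordinates other than $i$ and $j$ are strictly larger than $\min(a_i,a_j)$.

*Case 2: $i=j$.* Then $a_i+2\le1+\min a_{-i}$, and (P) gives $\delta_i^2h(a)=0$.

*Case 3: $i\ne j$ and $a_i<a_j$.* We have $a_i+2\le a_j+1\le R$. By (P), $\delta_i^2h$ vanishes at $a$ and at $a+e_j$. Hence $\delta_i\delta_jh(a)=\delta_i\delta_jh(a+e_i)\ge0$. The case $a_j<a_i$ is symmetric.

*Case 4: $i\ne j$ and $a_i=a_j=m$.* The other coordinates are at least $m+1$, and we keep them fixed. Write $h(x,y)$ for $h$ as a function of $(a_i,a_j)$, and $k(y)$ for $k_n(a_{-i})$ as a function of $a_j$. Let $\delta k(y):=k(y+1)-k(y)$ and $F(m):=\delta_i\delta_jh(m,m)$.

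By (P), both $h(\cdot,m)$ and $h(\cdot,m+1)$ are affine on $\{0,\dots,m+1\}$. So is their difference, which has value $\delta k(m)$ at $0$ and slope $F(m)$. Therefore
$$\delta_jh(m+1,m)=\delta k(m)+(m+1)F(m).\tag{A.3}$$

Suppose first that $m+2\le R$. Both $h(\cdot,m+1)$ and $h(\cdot,m+2)$ are affine on $\{0,\dots,m+2\}$, so in the same way
$$\delta_jh(m+1,m+1)=\delta k(m+1)+(m+1)F(m+1).$$
The left-hand side equals that of (A.3), because $h(m+1,\cdot)$ is affine on $\{0,\dots,m+2\}$. Hence
$$F(m)=F(m+1)+\frac{\delta k(m+1)-\delta k(m)}{m+1}\ge0,$$
by the induction hypothesis and the convexity of $k$.

Suppose finally that $m+1=R$. All the other coordinates then equal $R$, and (A.3) reads $R\,F(m)=d_n-\delta k(R-1)$. With the same two-variable notation,
$$(N-1)\,k(y)=h_{n+1}(y,y)+(N-2)\,h_{n+1}(R,y).$$
So $(N-1)\,\delta k(R-1)$ is a sum of $N$ first differences of $h_{n+1}$. This gives $\delta k(R-1)\le d_{n+1}/z$, and $F(m)\ge0$ follows from (A.2). ∎

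**Step 3: Passage to the limit.** By Lemma A.1,
$$0\le h_n(e_i)=\delta_ih_n(0)\le\delta_ih_n(a)\le d_n\le1/R.$$
Let $H^R_n$ be the multilinear interpolation on $[0,1]^N$ of the values $H^R_n(a/R):=h_n(a)$. It is convex and $1$-Lipschitz in each variable. Only finitely many of these functions are nonzero, independently of $R$. By the Arzelà–Ascoli theorem, along a subsequence $R\to\infty$, each $H_n^R$ converges uniformly to a function $H_n$.

Properties 1 and 4 of Proposition 3.3 are immediate. Property 2 holds at grid points by (P), and passes to the limit by equicontinuity.

For property 3, start the chain from $(m,\dots,m)$ with $m/R\to r\in(0,1]$. It visits the states $(l,\dots,l)$, $m\le l\le R$, in succession. Thus $D=\sum_{l=m}^{R-1}D_l$, where the numbers $D_l$ of failures during these stages are independent. A stage ends after at most $N$ consecutive successes, so
$$\mathbb P(D_l\ge1)=1-\Big(\frac l{l+1}\Big)^N=\frac Nl+O(l^{-2}),\qquad\mathbb P(D_l\ge2)\le\Big(\frac N{l+1}\Big)^2.$$
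By the Poisson limit theorem, $D$ converges in law to a Poisson variable with mean $N\log(1/r)$. This proves property 3 and completes the proof of Proposition 3.3. ∎

## B Proof of Theorem 2.7

The lower bound is Theorem 2.4. For the upper bound, set $\chi:=(1+\kappa)^2/(4\kappa)$, so that $\bar\kappa=2\chi-1\ge\chi$. If $N-1\le\chi$, the claim follows from $\mathbb E[(p^N)^2]\le\mathbb E[p^N]=p$. Assume from now on that $N-1>\chi$, and set
$$\rho:=\frac{N-1-\chi}{N+1-\chi},\qquad O(a):=\sum_{i\ne j}a^ia^j.$$

**Step 1: $\mathbb E[\rho^J]\le p^2$.** The function $O$ is affine in each variable. By Lemma 3.1, its mean is unchanged by mutations.

At a killing, let $S$ and $Q$ be the sum and the sum of squares of the $N-1$ surviving values. These values lie in an interval $[b,\kappa b]$ with $b>0$. Summing the inequalities $(a^j-b)(\kappa b-a^j)\ge0$ gives
$$Q\le(1+\kappa)bS-(N-1)\kappa b^2\le\frac{\chi S^2}{N-1}.$$
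Before the rebirth, $O=S^2-Q$. The rebirth adds $2S^2/(N-1)$ on average, so it multiplies the mean of $O$ by at most
$$1+\frac2{N-1-\chi}=\frac1\rho.$$
With the notation of Section 3.4, consider the process equal to $\rho^nO(a(n))$ on $\{J\ge n\}$ and to $\rho^JN(N-1)$ on $\{J<n\}$. It is a nonnegative supermartingale with initial mean $N(N-1)p^2$. Fatou's lemma gives $\mathbb E[\rho^J]\le p^2$.

**Step 2: Interpolation.** Put $\ell:=\log(1/z)\ge1/N$ and $d:=\log(z^2/\rho)$. A direct computation gives
$$0<d\le\frac{z^2}\rho-1=\frac{\bar\kappa N+1-\chi}{N^2(N-1-\chi)}\le\frac{\bar\kappa}{N(N-1-\chi)}.$$
With $\theta:=\ell/(\ell+d)$, we have $z^2=\rho^\theta z^{1-\theta}$. By Hölder's inequality, Step 1 and $\mathbb E[z^J]=p$,
$$\mathbb E[z^{2J}]\le p^{2\theta}p^{1-\theta}=p^{2-(1-\theta)}.$$
Finally,
$$1-\theta\le\frac{Nd}{1+Nd}\le\frac{\bar\kappa}{N-1-\chi+\bar\kappa}\le\frac{\bar\kappa}{N-1}.\qquad∎$$
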